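# Flags on a Cylinder and Interpretations of Skew Tableau Algorithms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pairs of skew standard tableaux of equal shape parametrise the irreducible components of a variety whose points consist of a nilpotent transformation $\eta$, two $\eta$-stable partial flags, and an isomorphism between their smallest parts. A generic point of a component determines a periodic permutation and a partition, and we show that these are the ones computed by the Sagan–Stanley correspondence. Steinberg's theorem is the case where the smallest parts vanish. The same data define a graded $k[x,y]$-module $V$ with a nilpotent endomorphism. Iteration of the skew Robinson–Schensted algorithm shifts the grading, and the solitons found by Imamura, Mucciconi and Sasamoto are the Hilbert polynomials of the quotients $\eta^cV/\eta^{c+1}V$. We deduce explicit inequalities on the solitons that decide whether the permutation meets a given quadrant. They linearise the algorithm in closed form, for chains of partitions along any closed zigzag, and without the use of crystals.

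*Mathematics Subject Classification:* 05E10, 14M15, 16G20.

## §0. Introduction.

By a theorem of Steinberg [St], the Robinson–Schensted correspondence computes the generic relative position of two flags fixed by a nilpotent transformation $\eta$. Van Leeuwen [vL] refined this by showing that the Jordan types on the intersections of the parts of the two flags obey the local rules of the algorithm. He also attached varieties of partial flags to skew tableaux, and used them to interpret jeu de taquin.

The Robinson–Schensted correspondence for skew tableaux, due to Sagan and Stanley [SS], has to our knowledge had no such interpretation. Imamura, Mucciconi and Sasamoto [IMS] have since discovered that its iteration is an integrable system. They linearised this system by means of affine crystals and Demazure subcrystals, and so obtained a bijection relating skew Schur functions to $q$-Whittaker functions. We show here that the correspondence, its solitons and its linearisation all come from one variety.

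The idea is to take, besides two $\eta$-stable partial flags, an isomorphism between their smallest parts. The flags then close up into a cycle, which we draw on a cylinder. The components of the variety of such configurations can be labelled in three ways: by the Jordan types along the cycle, by a periodic permutation together with a partition, and by a sequence of Hilbert polynomials. The passage between the first two labellings is the Sagan–Stanley correspondence (theorem 4.2), and the third describes the solitons (theorem 5.1).

The difficult point in a linearisation is to say which systems of solitons come from tableaux at a given time. Geometrically this asks whether two generic $\eta$-stable subspaces span the whole space. That can be decided modulo the image of $\eta$, and the answer is a system of explicit inequalities (theorem 6.1).

The linear algebra is collected in §1. In §2 we introduce the variety and its first labelling, and in §3 the second. In §4, §5 and §6 we interpret in turn the correspondence, its iteration, and the riggings that linearise it.

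Our notation follows [vL]. Rows, columns and parts of partitions are numbered from $0$, and $\lambda^{\rm t}$ is the transpose of $\lambda$. We write $\mu\prec\lambda$ if $\lambda$ arises from $\mu$ by adding one square, denoted $\lambda-\mu$, and $\mu\preceq\lambda$ if equality is also allowed. A quadruple $(\theta,\mu,\mu',\lambda)$ is an *RS configuration* if it has one of the following types:

- $RS0$: $\theta=\mu\preceq\mu'=\lambda$, or $\theta=\mu'\preceq\mu=\lambda$;
- $RS1$: $\theta=\mu=\mu'\prec\lambda$, with $\lambda-\mu$ in row $0$;
- $RS2$: $\theta\prec\mu=\mu'\prec\lambda$, with $\lambda-\mu$ one row below $\mu-\theta$;
- $RS3$: $\theta\prec\mu,\mu'\prec\lambda$, with $\mu\ne\mu'$.

Given $\mu,\mu'\preceq\lambda$ there is exactly one such $\theta$ (the *backward rule*). Conversely $\lambda$ is determined by $\theta,\mu,\mu'$ once it is known whether the type is $RS1$ (the *forward rule*). The field $k$ is algebraically closed, of any characteristic. "Generic" refers to a dense open subset of an irreducible variety.

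Several ingredients have appeared before. Local rules go back to Fomin [Fo] and Roby [Ro], and they were used along closed zigzags by Langer [La]. Our graded modules are sheaves on a weighted projective line [GL]. Sorting sheaves with a nilpotent endomorphism by the classes of their Jordan subquotients is an idea from [Sc] and [Bo], and the dimension count of §2 is the one behind Hua's formula [Hu]. Data of the same kind as our solitons occur in the affine Robinson–Schensted correspondence [CPY]. Connections of that correspondence with operators on lattices are proved for rectangular shapes in [BYY] and conjectured in [HZ]; we do not address these.

For pairs of skew tableaux, the existence of a bijection as in corollary 6.3 and the identity 6.4 are due to [IMS]. What is new here is the geometry, the criterion 6.1, and the resulting closed description for every zigzag. We have not compared our riggings with those of [IMS] term by term.

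## §1. Stable subspaces.

An *$\eta$-space* is a finite dimensional vector space $M$ with a nilpotent transformation $\eta$, and homomorphisms of $\eta$-spaces commute with $\eta$. The Jordan type $\lambda=J(M)$ satisfies
$$\lambda^{\rm t}_c=\dim\eta^cM/\eta^{c+1}M=\dim\ker\eta^{c+1}/\ker\eta^c .$$
We fix an $\eta$-space $M_\lambda$ of each type. Put $\overline M=M/\eta M$, and let $\overline M_c$ be the image of $\ker\eta^c$ in it. The generators of the Jordan blocks of size at most $c$ give a basis of $\overline M_c$, which therefore has codimension $\lambda^{\rm t}_c$.

**1.1. Proposition.** *Let $M=M_\lambda$.*

*(a) The space ${\rm Hom}(M_\mu,M)$ has dimension $\langle\mu,\lambda\rangle=\sum_c\mu^{\rm t}_c\lambda^{\rm t}_c$.*

*(b) The group ${\rm Aut}(M)$ induces on $\overline M$ the full stabiliser of the subspaces $\overline M_c$.*

*(c) Let $H$ be an $\eta$-stable hyperplane, so that $H\supset\eta M$, and let $c$ be maximal with $\ker\eta^c\subset H$. Then $J(H)$ is $\lambda$ with the last square of column $c$ removed. Every $\mu\prec\lambda$ occurs.*

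*Proof.* The generator of a block of size $a$ may be sent to any element of $\ker\eta^a$. This gives (a). It also gives (b), because an endomorphism that is surjective modulo $\eta M$ is surjective. For (c), compare the dimensions of $\ker\eta^e$ and $H\cap\ker\eta^e$, and note that $c$ occurs whenever $\overline M_c\ne\overline M_{c+1}$. ∎

The next lemma is the local step of [vL, §6]; we include a proof.

**1.2. Lemma.** *Let $\mu,\mu'\preceq\lambda$. Generic homomorphisms $M_\mu\to M_\lambda\leftarrow M_{\mu'}$ are injective, and the type $\theta$ of the intersection of their images makes $(\theta,\mu,\mu',\lambda)$ an RS configuration.*

*Proof.* Injectivity follows from 1.1(c), and the rest is clear if $\mu$ or $\mu'$ equals $\lambda$. Otherwise let $\lambda-\mu$ and $\lambda-\mu'$ lie in columns $c$ and $c'$. The images are defined by generic linear forms on $\overline M/\overline M_c$ and $\overline M/\overline M_{c'}$. The first $e$ columns of $\theta$ contain $n_e$ squares fewer than those of $\lambda$, where $n_e$ is the rank of this pair of forms on $\overline M_e$.

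If $c\ne c'$, then $n_e$ rises by one at $e=c+1$ and at $e=c'+1$, which is type $RS3$. If $c=c'$, then $n_e=\min(2,\lambda^{\rm t}_c-\lambda^{\rm t}_e)$ for $e\geq c$. Let $t=\lambda^{\rm t}_c-1$ be the row of $\lambda-\mu$. For $t=0$ the rank never reaches $2$, which is type $RS1$. For $t>0$ it does so first at $e=\lambda_{t-1}$, which is type $RS2$. ∎

For an $\eta$-stable subspace $U\subset M$ we put
$$\rho_c(U,M)=\dim M/(U+\eta M+\ker\eta^c).$$
For a word $a$ with letters in $\mathbf N$, in which blanks are allowed, let $L_c(a)$ be the maximal length of a weakly decreasing subword all of whose letters are at least $c$.

**1.3. Lemma.** *Let $\lambda^0\preceq\cdots\preceq\lambda^n$, and let $a$ be the word listing the columns of the successively added squares. For a generic sequence of homomorphisms $M_{\lambda^0}\to\cdots\to M_{\lambda^n}$, the image $U$ of the first space in the last satisfies $\rho_c(U,M_{\lambda^n})=L_c(a)$ for all $c$.*

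*Proof.* Consider one step $U\subset H\subset M$ that adds a square in column $e$. Choose $v\in\ker\eta^{e+1}$ outside $H$, and put $u=\eta v\in H\cap\ker\eta^e$. Then $\eta M=\eta H+ku$. The space $\ker\eta^c$ lies in $H$ for $c\le e$, and contains $v$ and $u$ for $c>e$. So $\rho_c(U,M)=\rho_c(U,H)$ for $c>e$, while for $c\le e$
$$\rho_c(U,M)=\begin{cases}\rho_c(U,H)+1&\text{if }u\in U+\eta H+\ker\eta^c,\\ \rho_c(U,H)&\text{otherwise.}\end{cases}$$
The first alternative is forced if $\rho_c(U,H)=\rho_e(U,H)$, and is otherwise a proper linear condition on $u\in H\cap\ker\eta^e$. Hence
$$\rho_c(U,M)\ge\max\bigl(\rho_c(U,H),\,\rho_e(U,H)+1\bigr)\qquad(c\le e).$$

Equality holds for all $c\le e$ if $M$ is made by adjoining to $H$ a vector $v$ with $\eta v$ generic in $H\cap\ker\eta^e$. This extension has the required type, since for $e>0$ one has $\overline H_{e-1}\ne\overline H_e$.

With equality, these formulae are the recursion satisfied by $L_c$ when a letter $e$ is appended. So $L_c(a)$ is the minimum of $\rho_c$ over all sequences of injections. As $\rho_c$ is the dimension of a cokernel, its minimum is its generic value. ∎

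**1.4. Lemma.** *Let $U,U'$ be $\eta$-stable subspaces of $M=M_\lambda$. There exists $g\in{\rm Aut}(M)$ with $U+gU'=M$ if and only if $\rho_c(U,M)+\rho_c(U',M)\le\lambda^{\rm t}_c$ for all $c$.*

*Proof.* In the dual of $\overline M$, let $A$, $A'$ and $E_c$ be the annihilators of $U$, $U'$ and $\overline M_c$. Then $\dim E_c=\lambda^{\rm t}_c$ and $\rho_c(U,M)=\dim(A\cap E_c)$, and likewise for $U'$. A stable subspace that maps onto $\overline M$ equals $M$. So by 1.1(b) the question is whether the stabiliser of the $E_c$ can move $A'$ to a subspace $A''$ with $A\cap A''=0$. The inequalities are clearly necessary for this.

Assume they hold. It suffices to find $A''$ with $A\cap A''=0$ that meets each $E_c$ in the same dimension as $A'$ does. Choose a basis of $A''$ one vector at a time, beginning in the smallest $E_c$. If $B$ is the span of the vectors already chosen, a new vector in $E_c$ has to avoid $E_{c+1}+B$ and $(A\cap E_c)+B$. The first of these is a proper subspace of $E_c$ because $(A'\cap E_c)/(A'\cap E_{c+1})$ embeds in $E_c/E_{c+1}$. The second is proper by the assumed inequality. ∎

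## §2. Flags on a cylinder.

Fix $r\ge1$, and let $\mathcal C=\mathbf Z^2/\mathbf Z(r,-r)$ be the *cylinder*. Write $\mathbf x=(1,0)$, $\mathbf y=(0,1)$ and $\mathbf 1=(1,1)$. We order $\mathcal C$ by declaring $p\le q$ when $q-p$ lies in the image of $\mathbf N^2$. The *height* of $(i,j)$ is $i+j$.

A *zigzag* $\Gamma$ is a closed path in $\mathcal C$ with $r$ steps $\mathbf x$ and $r$ steps $-\mathbf y$, in any order. It has one vertex on each of the $2r$ diagonals $p+\mathbf Z\mathbf 1$. We direct its edges towards greater height, and call a vertex a *peak* if both its edges arrive there, and a *valley* if both leave. The set $\Gamma^-=\Gamma-\mathbf N\mathbf 1$ is an order ideal. The minimal elements of its complement are the points $v+\mathbf 1$ with $v$ a valley.

A *chain* on $\Gamma$ is a family $\Lambda=(\lambda^v)_{v\in\Gamma}$ of partitions with $\lambda^v\preceq\lambda^{v'}$ for every edge $v\to v'$. A *flag* on $\Gamma$ consists of finite dimensional vector spaces $f_v$ and, for every edge, an injective linear map $f_v\to f_{v'}$ whose cokernel has dimension at most $1$.

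The basic example is the *hook* $\Gamma_0$, with vertices $(i,0)$ and $(0,j)$ for $0\le i,j\le r$. Its only valley is the origin, and its only peak is $(r,0)=(0,r)$. A flag on $\Gamma_0$ amounts to two partial flags in the space at the peak, together with an isomorphism between their smallest parts. A chain on $\Gamma_0$ in which all steps are strict is a pair $(P,Q)$ of skew standard tableaux of one shape $\lambda/\mu$, with $r$ squares.

Fix dimensions $d=(d_v)$ that are possible for a flag on $\Gamma$. Since $\Gamma$ is closed, the number of edges along which $d$ increases is even, say $2m$. Let $Z_d$ be the variety of pairs $(f,\eta)$, where $f$ is a flag with spaces $k^{d_v}$ and $\eta$ is a nilpotent endomorphism of $f$. The group $G=\prod_v\mathbf{GL}_{d_v}$ acts on it. The Jordan types of $\eta$ on the $f_v$ form a chain $\Lambda$, and this partitions $Z_d$ into subsets $Z_\Lambda$.

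**2.1. Proposition.** *For every chain $\Lambda$ with $|\lambda^v|=d_v$, the set $Z_\Lambda$ is irreducible of dimension $\dim G-m$. The closures of these sets are therefore the irreducible components of $Z_d$.*

*Proof.* Let $Y$ be the non-empty open set of families of injections in $\prod_{v\to v'}{\rm Hom}(M_{\lambda^v},M_{\lambda^{v'}})$. The action gives a surjection $G\times Y\to Z_\Lambda$, whose fibres are isomorphic to $\prod_v{\rm Aut}(M_{\lambda^v})$. Every vertex lies on two edges, so by 1.1(a)
$$\dim Z_\Lambda-\dim G=\sum_{v\to v'}\Bigl(\langle\lambda^v,\lambda^{v'}\rangle-\tfrac12\langle\lambda^v,\lambda^v\rangle-\tfrac12\langle\lambda^{v'},\lambda^{v'}\rangle\Bigr).$$
A strict edge contributes $-\frac12$, and any other edge contributes $0$. ∎

## §3. Relative positions on a cylinder.

We now classify flags on $\Gamma$ without reference to $\eta$. Grade $S=k[x,y]$ by $\mathcal C$, with $x$ and $y$ of degrees $\mathbf x$ and $\mathbf y$. Modules are graded, and their homomorphisms have degree $0$.

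A *placement* is a subset $w\subset\mathcal C$ no two of whose points differ by a multiple of $\mathbf x$ or by a multiple of $\mathbf y$. It has at most $r$ points. If it has exactly $r$, its inverse image in $\mathbf Z^2$ is a periodic permutation matrix.

Let $F_w$ be the free module with one generator $e_g$ in each degree $g\in w$. For an automorphism $z$ of a finite dimensional space $K$, let $T_z$ be the quotient of $k[x^{\pm1},y^{\pm1}]\otimes K$ by the relations $x^ry^{-r}\otimes v=1\otimes zv$. Its graded pieces are copies of $K$, and $x$ and $y$ act on it bijectively. Put
$$V(w,z)=F_w\oplus T_z .$$
The submodule $T_z$ of $V=V(w,z)$ is intrinsic, being $\bigcap_n(xy)^nV$; we call it the *core*. For each $q$ the Koszul sequence
$$0\to V_{q-\mathbf 1}\xrightarrow{(y,-x)}V_{q-\mathbf x}\oplus V_{q-\mathbf y}\xrightarrow{(x,y)}V_q\tag{1}$$
is exact. The cokernel of its last map has dimension $1$ if $q\in w$, and is zero otherwise.

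**3.1. Proposition.** *Restriction to $\Gamma$ is an equivalence from the category of modules $V(w,z)$ with $w\subset\Gamma^-$ to the category of flags on $\Gamma$. The restriction of $V(w,z)$ has $2|w|$ non-bijective maps.*

*Proof.* By (1), each piece $V_p$ strictly below $\Gamma$ is the fibre product of $V_{p+\mathbf x}$ and $V_{p+\mathbf y}$ over $V_{p+\mathbf 1}$. Each piece $V_q$ outside $\Gamma^-$ is the pushout of $V_{q-\mathbf x}$ and $V_{q-\mathbf y}$ under $V_{q-\mathbf 1}$. So a homomorphism given on $\Gamma$ extends uniquely in both directions.

Given a flag on $\Gamma$, extend it by these same rules to a module $V$. Then $x$ and $y$ are injective, and (1) is exact. Let $w\subset\Gamma^-$ be the set of $q$ for which the last map of (1) is not surjective. Exactness says that $y$ induces an injection $(V/xV)_{q-\mathbf y}\to(V/xV)_q$, whose cokernel is that of (1).

Hence the dimension of $V/xV$ increases weakly along a line $q+\mathbf Z\mathbf y$, and is constant from the highest point of $\Gamma^-$ on that line onwards. That point is the head of an $\mathbf x$-edge of $\Gamma$, so the dimension never exceeds $1$. Thus the line contains at most one point of $w$, and the cokernel there has dimension $1$. The same holds with $x$ and $y$ exchanged, so $w$ is a placement.

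Going down any diagonal, the dimensions of $V$ become constant. So $x$ and $y$ are bijective in all sufficiently low heights, and the pieces of those heights generate a submodule of the form $T_z$. Choosing $e_g\in V_g$ outside $xV+yV$ for each $g\in w$ defines a map $V(w,z)\to V$. It is surjective by induction on the height. It is bijective because (1) gives the same recursion for the dimensions on both sides.

Finally $V/xV=\bigoplus_gk[y]e_g$, so each $g\in w$ accounts for one non-bijective $\mathbf x$-edge of $\Gamma$, and similarly for one $\mathbf y$-edge. ∎

We call $w$ the *relative position* of the flag. An endomorphism $\eta$ of $V(w,z)$ is given by an endomorphism of $K$ commuting with $z$, and by arbitrary vectors $\eta(e_g)\in V_g$. On $V/T_z$ it is triangular with respect to the heights of the generators. So it is nilpotent precisely when it is nilpotent on $K$ and each $\eta(e_g)$ lies in the hyperplane $(xV+yV)_g$ of $V_g$.

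Fix a partition $\nu$ and take $K=M_\nu$. The pairs $(z,\eta)$, with $\eta$ nilpotent and extending the given transformation of $K$, form an irreducible variety
$$X(w,\nu)\cong{\rm Aut}(M_\nu)\times\prod_{g\in w}(xV+yV)_g .$$
Here we use bases of the $V_p$ made from monomials and a fixed basis of $K$, so that the second factor does not depend on $z$. Let $Z_{w,\nu}\subset Z_d$ consist of the pairs $(f,\eta)$ for which $f$ has relative position $w$, and $\eta$ has type $\nu$ on the pieces of the core.

**3.2. Proposition.** *Each non-empty $Z_{w,\nu}$ is constructible and irreducible, of dimension $\dim G-m$. Hence its closure is that of exactly one $Z_\Lambda$, and every $\Lambda$ occurs once.*

*Proof.* By 3.1 we have $|w|=m$, and restriction followed by the action of $G$ gives a surjection $G\times X(w,\nu)\to Z_{w,\nu}$. Moreover
$$\dim X(w,\nu)=\langle\nu,\nu\rangle+\sum_{g\in w}\dim V_g-m.$$

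Extend a point of $Z_{w,\nu}$ to a module $V'$ with endomorphism. Its fibre consists of the pairs $(z,\phi)$, where $\phi:V(w,z)\to V'$ is an isomorphism of modules whose restriction to $K$ commutes with $\eta$. This restriction may be any isomorphism of $\eta$-spaces onto the degree $0$ piece of the core, and it determines $z$. The vectors $\phi(e_g)$ range over a dense open subset of $\prod_gV'_g$.

So every fibre has dimension $\langle\nu,\nu\rangle+\sum_g\dim V_g$, which gives the dimension of $Z_{w,\nu}$. The last statement follows from 2.1, because the $Z_{w,\nu}$ partition $Z_d$. ∎

## §4. Interpretation of the Sagan–Stanley correspondence.

A family of partitions $(\lambda^p)_{p\in\mathcal C}$ is *of type RS* if $(\lambda^{q-\mathbf 1},\lambda^{q-\mathbf x},\lambda^{q-\mathbf y},\lambda^q)$ is an RS configuration for every $q$. We call $q$ a *mark* if this configuration has type $RS1$.

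**4.1. Theorem.** *Let $w$ be a placement and $\nu$ a partition. On a dense open subset of $X(w,\nu)$, all Jordan types $\lambda^p=J(V_p)$ are constant. They form the unique family of type RS whose set of marks is $w$, and whose members of sufficiently low height equal $\nu$.*

*Proof.* In low heights $V$ equals its core, which has type $\nu$. The part of $V$ above a fixed height forms a finitely generated module over $A[x,y]$, where $A$ is the coordinate ring of $X(w,\nu)$. Generic freeness, applied to the finitely many distinct modules $V/\eta^cV$, now gives one dense open set on which all the types are constant.

Fix $q$, and choose a zigzag $\Gamma$ with a peak at $q$. Put $w'=w\cap\Gamma^-$. The submodule $V(w',z)$ is $\eta$-stable and agrees with $V(w,z)$ on $\Gamma^-$, and restriction $X(w,\nu)\to X(w',\nu)$ is a projection. So the $\lambda^p$ with $p\in\Gamma^-$ are also the generic types on $Z_{w',\nu}$.

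By 3.2 this set has the same closure as $Z_\Lambda$, where $\Lambda=(\lambda^v)_{v\in\Gamma}$. At a generic point of $Z_\Lambda$, the two maps into the space at $q$ are generic homomorphisms. By (1) the intersection of their images is isomorphic to $V_{q-\mathbf 1}$. Lemma 1.2 therefore shows that we have an RS configuration at $q$.

This configuration has type $RS1$ exactly when the two images fail to span $V_q$, that is, when $q\in w$. Uniqueness follows from the forward rule. ∎

**4.2. Theorem.** *Let $\Lambda$ be a chain on a zigzag $\Gamma$, and extend it to $\Gamma^-$ by the backward rule. For generic $(f,\eta)\in Z_\Lambda$, the relative position of $f$ is the set $w$ of marks so produced, and the Jordan type on the core is the partition $\nu$ at which the family becomes constant. The map $\Lambda\mapsto(w,\nu)$ is a bijection from the chains on $\Gamma$ to the pairs with $w\subset\Gamma^-$.*

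*Proof.* Propositions 3.1 and 3.2, applied for all $d$, give a bijection defined by $\overline{Z_\Lambda}=\overline{Z_{w,\nu}}$. The family attached to $(w,\nu)$ in 4.1 then restricts to $\Lambda$. Being of type RS, it is the one produced from $\Lambda$ by the backward rule. ∎

For the hook, the region below $\Gamma_0$ is a stack of squares $[0,r]\times[-r(e+1),-re]$ with $e\in\mathbf N$. On each of them the local rules perform the skew Robinson–Schensted algorithm, whose output tableaux are the input for the next square. A mark in square $e$ is an entry of weight $e$ of a permutation. So $(P,Q)\mapsto(w,\nu)$ is the Sagan–Stanley correspondence, in its description by local rules (see [SS], [Ro], [IMS]). Counting monomials of degree $0$ shows that $|\mu|$ is the sum of $|\nu|$ and the weights.

*Remark.* If $\mu$ is empty, all marks lie in the first square, and we recover the theorems of Steinberg and van Leeuwen. The proof in [vL] has to deal with the fact that cutting a generic flag by a hyperplane need not give a generic flag. Here that difficulty is absorbed by 3.2, which holds for all zigzags at once.

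## §5. Interpretation of the skew Robinson–Schensted dynamics.

Continuing a chain upwards by the forward rule, without making new marks, carries it from $\Gamma$ to $\Gamma+r\mathbf x$. For the hook this is one step of the dynamics of [IMS], in the case of standard tableaux. By 4.1 it only shifts the grading of $V$, so its long-term behaviour is governed by Hilbert polynomials.

Call $\chi:\mathcal C\to\mathbf Z$ *additive* if
$$\chi(q)+\chi(q-\mathbf 1)=\chi(q-\mathbf x)+\chi(q-\mathbf y)\quad\text{for all }q.$$
Then the increment $\chi(i,j)-\chi(i-1,j)$ depends only on $i$ modulo $r$, and similarly in the other direction. In both directions the increments over one period have the same sum, the *rank* of $\chi$.

Let $M$ be a subquotient of $V(w,z)$. Above any fixed height it is finitely generated, so its Koszul homology vanishes in large heights. There $\dim M_p$ agrees with a unique additive function $\chi_M$, the Hilbert polynomial of $M$.

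**Definition.** A *soliton system* is a sequence $(\chi_c)_{c\in\mathbf N}$ of additive functions, almost all zero, such that:

(i) all $\chi_c$ have non-negative increments, and $\sum_c\chi_c$ has increments at most $1$;

(ii) $\chi_c(p)\ge\chi_{c+1}(p)$ for all $c$ and all $p$ of large height.

Such a system defines two words $\alpha$ and $\beta$ of period $r$. We put $\alpha(i)=c$ if $\chi_c$ has increment $1$ at $i$ in direction $\mathbf x$, and leave $\alpha(i)$ blank if there is no such $c$. The word $\beta$ is defined likewise for direction $\mathbf y$. By (ii) the ranks decrease weakly, so they are the column lengths of a partition $\kappa$. Both words contain the letter $c$ exactly $\kappa^{\rm t}_c$ times per period.

**5.1. Theorem.** *Attach to $(w,\nu)$ the Hilbert polynomials $\chi_c$ of $\eta^cV/\eta^{c+1}V$, for a generic point of $X(w,\nu)$.*

*(a) This is a bijection from the set of all pairs $(w,\nu)$ to the set of soliton systems. In large heights, column $c$ of $\lambda^p$ has length $\chi_c(p)$.*

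*(b) For all $e\geq0$, the function $\chi_{\kappa_0+e}$ is the constant $\nu^{\rm t}_e$. If $w\subset\Gamma^-$, then $\max_{v\in\Gamma}\lambda^v_0=\kappa_0+\nu_0$.*

Thus column $c$ eventually moves rigidly, with speed $\kappa^{\rm t}_c$.

*Proof.* (a) The formula for the columns holds by the definition of $\chi_c$, and it implies (i) and (ii). The system determines the chain on a high zigzag, and hence determines $(w,\nu)$ by 4.2.

Conversely, a soliton system defines partitions in large heights by this formula. The configuration at $(i,j)$ has type $RS0$ if $\alpha(i)$ or $\beta(j)$ is blank. Otherwise it has type $RS2$ or $RS3$, according as these letters are equal or not. Restrict to a high zigzag and let $(w,\nu)$ be given by 4.2. By the forward rule, the family of $(w,\nu)$ agrees with the given one above that zigzag.

(b) We may assume $w\ne\emptyset$. Put $n=\kappa_0$ and $T=T_z$. Non-zero submodules of $F_w$ have unbounded dimensions, so $n$ is the least exponent with $\eta^nV\subset T$. We claim that generically $\eta^nV_p=T_p$ for some $p$, and hence for all $p$ of large height. By semicontinuity of the rank it suffices to exhibit one point of $X(w,\nu)$ where this holds.

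Keep the generic endomorphism $\bar\eta$ of $F_w=V/T$; we shall choose $z$ and the component $\psi:F_w\to T$ of $\eta$. On $F_w$ we have $\eta^n\equiv\psi\bar\eta^{\,n-1}$ modulo $\eta T$. Some $e_h$ occurs in some $\bar\eta^{\,n-1}e_g$ with a non-zero coefficient, which is a Laurent monomial times a polynomial $\pi(x^ry^{-r})$.

By 1.1(b) we can let $z$ act on $K/\eta K$ with distinct eigenvalues, none of them a root of $\pi$. Let $\psi$ send $e_h$ to a vector that is cyclic for this action, and the other generators to $0$. Then $S\eta^ne_g$ maps onto $T/\eta T$ in large heights. As $\eta^nV$ is $\eta$-stable, the claim follows.

The claim gives the values of $\chi_{n+e}$, and shows that $\eta$ has order of nilpotency $n+\nu_0$. By 3.1 this order is the same on $V$ as on its restriction to $\Gamma$. ∎

## §6. Interpretation of the riggings.

Chains on $\Gamma$ correspond only to those soliton systems for which $w\subset\Gamma^-$, and it remains to recognise these. For a soliton system and a point $p\in\mathbf Z^2$, define the *riggings*
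$$R_c(p)=\min\sum_{e\ge c}\bigl(\chi_e(p_e)-\chi_{e+1}(p_e)\bigr),\tag{2}$$
where the minimum is over all sequences $p_c\ge p_{c+1}\ge\cdots\ge p$ in $\mathbf Z^2$, ordered coordinatewise. It exists by condition (ii), and depends only on the class of $p$ in $\mathcal C$.

**6.1. Theorem.** *Let $(\chi_c)$ be the soliton system of $(w,\nu)$, and let $p\in\mathcal C$. Then $w$ has no point $g\ge p+\mathbf 1$ if and only if $R_c(p)\ge0$ for all $c$.*

*Proof.* Lift $p$ to $(i,j)\in\mathbf Z^2$. Take $I>i$ and $J>j$ so large that the heights $I+j$ and $i+J$ exceed those of all points of $w$, and lie in the range where the column formula of 5.1(a) holds. It suffices to prove, for all such $I,J$, that the following are equivalent:

- no lift of a point of $w$ lies in the rectangle $(i,I]\times(j,J]$;
- all sums in (2) with $p_c\le(I,J)$ are non-negative.

We may replace $r$ by any multiple, and $w$ by its inverse image in the larger cylinder. By the uniqueness in 4.1, this changes neither the family $(\lambda^q)$ nor the $\chi_c$, as functions on $\mathbf Z^2$. So assume $r\ge I-i$ and $r\ge J-j$. Then the path
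$$(i,J)\to(I,J)\to(I,j)\to(i+r,j)\to(i+r,J-r)$$
is a zigzag $\Gamma$ with $w\subset\Gamma^-$. Let $\Lambda$ be the chain on it, and put
$$M=V_{(I,J)},\qquad U=x^{I-i}V_{(i,J)},\qquad U'=y^{J-j}V_{(I,j)}.$$
Counting monomials shows that $\dim M/(U+U')$ is the number of lifts of points of $w$ in the rectangle. Since $\overline{Z_{w,\nu}}=\overline{Z_\Lambda}$, this number may also be computed at a generic point of $Z_\Lambda$.

There $U$ and $U'$ are the images of two independent generic sequences of homomorphisms. By 1.3,
$$\rho_c(U,M)=L_c\bigl(\alpha(i+1)\cdots\alpha(I)\bigr),\qquad \rho_c(U',M)=L_c\bigl(\beta(j+1)\cdots\beta(J)\bigr).$$
The last map of the second sequence may be composed with any automorphism of $M$, and $U+U'=M$ is an open condition. So by 1.4 it holds generically if and only if, for each $c$, the sum of these two numbers is at most $\chi_c(I,J)$.

A longest weakly decreasing subword is found by cutting the word into consecutive intervals, one for each letter $e$ in decreasing order, and taking all letters $e$ in the interval for $e$. Choose $N>c$ with $\chi_e=0$ for $e\geq N$. The sum of the two numbers is then the maximum of
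$$\sum_{e=c}^{N-1}\bigl(\chi_e(p_{e-1})-\chi_e(p_e)\bigr)$$
over all sequences $(I,J)=p_{c-1}\ge p_c\ge\cdots\ge p_{N-1}\ge p$. Subtracting this expression from $\chi_c(I,J)$ leaves exactly the sum in (2). ∎

Combining this with 4.2 and 5.1 gives the following.

**6.2. Corollary.** *For any zigzag $\Gamma$, the chains on $\Gamma$ are in bijection with the soliton systems satisfying $R_c(v)\ge0$ for all $c$ and all valleys $v$. One step of the dynamics adds $\kappa^{\rm t}_c$ to each $R_c(v)$, and leaves $\alpha$ and $\beta$ unchanged.* ∎

When there is a single valley, the riggings can serve as coordinates. For a periodic word $\alpha$, let $a_e(i)$ be the number of letters $e$ among $\alpha(1),\ldots,\alpha(i)$. Put
$$H_c(\alpha)=\max_{i_c\ge i_{c+1}\ge\cdots\ge0}\ \sum_{e\ge c}\bigl(a_{e+1}(i_e)-a_e(i_e)\bigr),\qquad H(\alpha)=\sum_cH_c(\alpha).$$
For $0<t<r$, call $t$ a *descent* of $\alpha$ if $\alpha(t+1)\le\alpha(t)$. Call it a descent of a skew standard tableau if the square added in step $t+1$ lies in a column weakly to the left of the one added in step $t$; this is the usual notion.

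**6.3. Corollary.** *The pairs $(P,Q)$ of skew standard tableaux with $r$ squares and equal shape $\lambda/\mu$ are in bijection with the triples $(\alpha,\beta,R)$ of the following kind. The words $\alpha$ and $\beta$ have length $r$ and content $\kappa^{\rm t}$, for some partition $\kappa$. The sequence $R=(R_c)$ consists of natural numbers, almost all zero, with $R_c\ge R_{c+1}$ whenever $\kappa^{\rm t}_c=\kappa^{\rm t}_{c+1}$. Under this bijection:*

*(a) $|\mu|=H(\alpha)+H(\beta)+\sum_cR_c$;*

*(b) $R_{\kappa_0+e}=\nu^{\rm t}_e$ for all $e$, and $\lambda_0=\kappa_0+\nu_0$;*

*(c) $P$ and $Q$ have the same descents as $\alpha$ and $\beta$, respectively.*

*Proof.* Additive functions satisfying (i) are given by the two words and by arbitrary values $\chi_c(0,0)$. The minimum in (2) splits over the two coordinates, so $R_c=R_c(0,0)$ equals $\chi_c(0,0)-H_c(\alpha)-H_c(\beta)$.

If $\kappa^{\rm t}_c>\kappa^{\rm t}_{c+1}$, condition (ii) is automatic for this $c$. If these ranks are equal, $\chi_c-\chi_{c+1}$ is periodic in each coordinate. Then (2) gives $R_c=R_{c+1}+\min(\chi_c-\chi_{c+1})$, and (ii) says that $R_c\ge R_{c+1}$. The bijection now follows from 6.2, and (b) from 5.1(b).

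There are no marks $g\geq\mathbf 1$, so by (1) the function $\dim V_p$ is additive on $\mathbf N^2$. It therefore equals $\sum_c\chi_c$ on all of $\mathbf N^2$, and its value at the origin gives (a).

For $j\ge0$, the two-dimensional $\eta$-spaces $V_{(t+1,j)}/x^2V_{(t-1,j)}$ are all isomorphic, through multiplication by $y$. Apply 1.3 with $c=0$ to the two edges concerned, on the zigzag $\Gamma_0+j\mathbf y$. It shows that $\eta$ vanishes on such a space exactly when $t$ is a descent of the tableau read along these $\mathbf x$-edges. Comparing $j=0$ with large $j$ proves (c) for $P$, and the case of $Q$ is symmetric. ∎

As an example take $r=2$, $\nu$ empty, and $w=\{g,h\}$ with $g=(1,-1)$ and $h=(2,-2n)$, so that $|\mu|=n$.

- For $n=0$, the generic $\eta$ sends $e_h$ to a multiple of $xy\,e_g$. Here $\alpha=\beta=01$ and $R=(0,0)$.
- For $n=1$, the two points are incomparable and $\eta=0$. Here $\alpha=\beta=00$ and $R=(1)$.
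- For $n\ge2$, one has $\eta e_g=xy\,\pi(x^2,y^2)\,e_h$ with $\pi$ a generic form of degree $n-2$. Here $\alpha=\beta=10$ and $R=(n-2,0)$.

In the last case $R_0$ counts the zeros of $\pi$, while $H(\alpha)=H(\beta)=1$ account for the forced factors $x$ and $y$.

We end by indicating how the identity of [IMS] follows. Let $\Phi_D$ be Gessel's fundamental quasisymmetric function, so that $s_{\lambda/\mu}$ is the sum of $\Phi_{{\rm Des}(P)}$ over the standard tableaux $P$ of that shape [Ge]. Put $W_\kappa=\sum_\alpha q^{H(\alpha)}\Phi_{{\rm Des}(\alpha)}$, summed over the words of content $\kappa^{\rm t}$, and $(q)_n=(1-q)\cdots(1-q^n)$.

**6.4. Corollary** ([IMS]). *The function $W_\kappa$ is the $q$-Whittaker function $P_\kappa(\,\cdot\,;q,0)$, and for every $n$*
$$\sum_{\mu\subset\lambda,\ \lambda_0\le n}q^{|\mu|}s_{\lambda/\mu}(X)\,s_{\lambda/\mu}(Y)=\sum_{\kappa_0\le n}\frac{W_\kappa(X)\,W_\kappa(Y)}{(q)_{n-\kappa_0}\prod_i(q)_{\kappa_i-\kappa_{i+1}}}.$$

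*Proof.* The identity results from 6.3 by summing over $R$. For $n\to\infty$ its left side tends to $(q)_\infty^{-1}\prod_{i,j,e}(1-q^eX_iY_j)^{-1}$, by [SS]. So the $W_\kappa$ satisfy the same Cauchy identity as the $q$-Whittaker functions [Ma, VI §4].

Let $\gamma$ be a partition. The coefficient of $X^\gamma$ in $W_\kappa$ is a weighted count of $0$-$1$ matrices with row sums $\gamma$ and column sums $\kappa^{\rm t}$. It vanishes unless $\kappa$ dominates $\gamma$. For $\gamma=\kappa$ it is $1$, since the only word that contributes has $a_e\ge a_{e+1}$ throughout.

Both families are thus unitriangular on these monomials. By the uniqueness of triangular factorisation, their coefficients on these monomials agree. Comparing the coefficients of the $Y^\gamma$ in the two Cauchy identities then gives $W_\kappa(X)=P_\kappa(X;q,0)$. ∎
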